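\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\aec}{\mathcal K}
\newcommand{\monst}{\mathfrak C}
\newcommand{\ksst}{\prec_{\aec}}
\newcommand{\lsn}{\mathrm{LS}(\aec)}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\lamsub}{\mathrm{Sub}_{\leq\lambda}(M)}
\newcommand{\restr}{\upharpoonright}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\Large A DIAGONAL PROOF OF STABILITY TRANSFER FOR TAME ABSTRACT ELEMENTARY CLASSES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lieberman's upward stability transfer theorem for tame abstract elementary classes. Ranks, splitting and trees of types are replaced by one diagonal argument against the Galois types over a single model of size $\lambda$. The only auxiliary result is the existence of universal extensions, whose proof we include. The hypothesis $\lambda^{\aleph_0}>\lambda$ is never used.
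\end{abstract}

\section{\large\textnormal{INTRODUCTION}}

A first-order theory that has few types over models of one size has few types over models of many larger sizes. In an abstract elementary class (AEC), types are orbits rather than sets of formulas, and transfer results of this kind are harder to obtain. They become available under tameness, the assumption that distinct types already differ over a small submodel. Grossberg and VanDieren \cite{grva} showed that a $\lambda$-tame, $\lambda$-stable AEC is stable in every $\mu$ with $\mu^\lambda=\mu$. Baldwin, Kueker and VanDieren \cite[Theorem 2.1]{bkv} showed that an $\aleph_0$-tame AEC which is stable everywhere below a cardinal $\mu$ of uncountable cofinality is stable in $\mu$.

Lieberman \cite[Theorem 5.10]{lieb} generalized the latter result as follows. Suppose that $\aec$ is $\chi$-tame and $\lambda$-stable, where $\lambda\geq\chi\geq\lsn$ and $\lambda^{\aleph_0}>\lambda$. If $\cof(\mu)>\lambda$ and $\aec$ is stable in cofinally many cardinals below $\mu$, then $\aec$ is stable in $\mu$. He also showed that stability below $\mu$ can be weakened to the requirement that models of size less than $\mu$ have at most $\mu$ types over them.

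Two methods of proof are known. The first, modelled on Morley's, grows a tree of types of height $\omega$ and finds a limit type along each branch. In \cite{bkv} the tree consists of types with many extensions. In \cite{lieb} it serves to show that a Morley-like rank is ordinal-valued, and types are then counted by a quasi-unique extension property of the rank. The second method uses splitting. It requires universal extensions, Shelah's tree argument that every type has a small nonsplitting base \cite[Claim 3.3]{sh394}, the uniqueness of nonsplitting extensions \cite{vand}, and an embedding of the given large model into the union of a chain of universal extensions. It appears in \cite[Section 3]{bkv} for $\mu=\lambda^+$ and in Vasey \cite[Lemma 5.5]{vasey} for limit cardinals. When stability holds cofinally below $\mu$, it already dispenses with $\lambda^{\aleph_0}>\lambda$; see Leung \cite[Proposition 7.12]{leung}.

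Our proof keeps just one of these ingredients, universal extensions in $\lambda$. We list the types over one model $U$ of size $\lambda$. Given a type $p$ over a large model $M$, we try to embed a piece of $M$ into $U$ so that $p$ is carried into no type on the list. The attempt must fail at some stage, and the failure describes $p$ completely. If each choice along the way is the first possible one in a fixed well-ordering, the whole attempt can be replayed from a small restriction of $p$. This bounds the number of types. We obtain Lieberman's theorem with the weaker hypothesis below $\mu$, and with no condition on $\lambda^{\aleph_0}$.

The device of always taking the first counterexample, so that a computation can be replayed, is borrowed from elsewhere. Floyd and Warmuth \cite{fw} use it to turn mistake-bounded learning algorithms into compression schemes, and a similar idea occurs in the counting method of Kleitman and Winston \cite{kw}. Describing a type by pulling it back from a universal model is familiar from the theory of nonsplitting extensions \cite{vand}. What we offer as new is the diagonal argument and its combination with these two ideas.

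\section{\large\textnormal{PRELIMINARIES}}

Our setting is that of \cite{lieb}, and \cite{baldwin} is a general reference. We fix an AEC $(\aec,\ksst)$ with amalgamation and joint embedding, and work in a monster model $\monst$. A {\it model} is a strong submodel of $\monst$ of smaller cardinality, and $\aec_\lambda$ is the class of models of size $\lambda$. We use the following standard properties without comment.
\begin{itemize}
\item If $N\subseteq M$ are models, then $N\ksst M$ (coherence). We write $\lamsub$ for the set of models $N\subseteq M$ with $|N|\leq\lambda$.
\item The union of an increasing continuous chain of models is a model.
\item Any subset $A$ of a model $M$, or of $\monst$, lies in a strong submodel of it of size at most $|A|+\lsn$.
\item Any isomorphism between models extends to an automorphism of $\monst$.
\end{itemize}
An {\it embedding} is the restriction of an automorphism of $\monst$ to a model. By the properties above, inverses of embeddings and unions of increasing continuous chains of embeddings are again embeddings.

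\begin{defn}
A {\it (Galois) type} over a model $M$ is an orbit of the group of automorphisms of $\monst$ fixing $M$ pointwise. The set of these types is $\gaS(M)$. For $p\in\gaS(M)$ and a model $N\subseteq M$, the restriction $p\restr N$ is the type over $N$ that contains $p$. Two types {\it agree over $N$} if their restrictions to $N$ are equal.
\begin{enumerate}
\item $\aec$ is {\it $\lambda$-stable} if $|\gaS(M)|=\lambda$ for all $M\in\aec_\lambda$.
\item $\aec$ is {\it $\chi$-tame} if, for every $M$, two types over $M$ are equal whenever they agree over all members of $\mathrm{Sub}_{\leq\chi}(M)$.
\end{enumerate}
\end{defn}

Distinct elements of $M$ have distinct types over $M$, so only the upper bound in (1) ever needs proof. Restriction maps $\gaS(M)$ onto $\gaS(N)$, so $|\gaS(N)|\leq|\gaS(M)|$.

An embedding $f$ with domain $N$ induces a bijection $r\mapsto f[r]$ from $\gaS(N)$ to $\gaS(f[N])$: apply any automorphism extending $f$ to the orbit $r$. These bijections commute with restriction.

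\begin{defn}
Let $f$ embed a model $N\subseteq M$ into a model $U$, and let $p\in\gaS(M)$ and $q\in\gaS(U)$. We say that $f$ {\it carries $p$ into $q$} if $f[p\restr N]=q\restr f[N]$.
\end{defn}

Three observations are immediate.
\begin{description}
\item[(a)] $f$ carries each $p\in\gaS(M)$ into some $q\in\gaS(U)$.
\item[(b)] If $f$ carries $p$ into $q$, so does its restriction to any submodel.
\item[(c)] If $f$ carries $p$ into $q$, then $f$ carries $p'$ into $q$ if and only if $p$ and $p'$ agree over the domain of $f$.
\end{description}

We also need the existence of universal extensions, which is due to Shelah (see \cite[Section 2]{grva}). For completeness we give the usual proof.

\begin{lemma}\label{univ}
Let $\aec$ be $\lambda$-stable with $\lambda\geq\lsn$. Each $A\in\aec_\lambda$ has an extension $A^*\in\aec_\lambda$ such that, for all models $N\subseteq N'$ of size at most $\lambda$, every embedding $f$ of $N$ into $A$ extends to an embedding of $N'$ into $A^*$.
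\end{lemma}
\noindent{\bf Proof:} By stability there is an increasing continuous chain $(A_\xi)_{\xi\leq\lambda}$ in $\aec_\lambda$ such that $A_0=A$ and $A_{\xi+1}$ meets every type over $A_\xi$. Put $A^*=A_\lambda$.

Given $f$ and $N'=\{b_\xi:\xi<\lambda\}$, we build an increasing continuous chain of embeddings $h_\xi$ with domains $A_\xi$, starting from any $h_0$ that extends $f^{-1}$. Given $h_\xi$, extend it to an automorphism $\sigma$. Some automorphism $\tau$ fixing $A_\xi$ pointwise sends an element of $A_{\xi+1}$ to $\sigma^{-1}(b_\xi)$. Let $h_{\xi+1}=\sigma\tau\restr A_{\xi+1}$; its image contains $b_\xi$. Then $h_\lambda^{-1}\restr N'$ is the required extension of $f$.\hspace{3mm}$\Box$

\section{\large\textnormal{SUPPORTS FOR GALOIS TYPES}}

The next theorem contains the whole argument. It attaches to each type $p$ a small model $N_p$, which we call its {\it support}.

\begin{thm}\label{support}
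Let $\aec$ be $\chi$-tame and $\lambda$-stable with $\lambda\geq\chi\geq\lsn$, and let $|M|\geq\lambda$. One can assign to each $p\in\gaS(M)$ a model $N_p\in\lamsub$ so that, if $p$ and $p'$ agree over a submodel of $M$ containing $N_p\cup N_{p'}$, then $p=p'$.
\end{thm}
\noindent{\bf Proof:} Using Lemma~\ref{univ}, take an increasing continuous chain $(U_\alpha)_{\alpha\leq\lambda}$ in $\aec_\lambda$ with $U_0\subseteq M$ and $U_{\alpha+1}=U_\alpha^*$. By stability, we can list $\gaS(U_\lambda)$ as $\{q_\alpha:\alpha<\lambda\}$. Fix a well-ordering of the set $E$ of all embeddings of members of $\lamsub$ into $U_\lambda$.

For each $p\in\gaS(M)$ we define an increasing chain $(f^p_\alpha)_{\alpha\leq\lambda}$ in $E$, with the image of $f^p_\alpha$ contained in $U_\alpha$. Start with the identity on $U_0$, and take unions at limits. At stage $\alpha$, a {\it candidate} is an extension of $f^p_\alpha$ in $E$ with image contained in $U_{\alpha+1}$. A candidate is a {\it counterexample} for $p$ if it does not carry $p$ into $q_\alpha$. Set
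$$f^p_{\alpha+1}=\begin{cases}\text{the first counterexample for $p$}&\text{if there is one,}\\ f^p_\alpha&\text{otherwise.}\end{cases}$$
Let $N_p$ be the domain of $f^p_\lambda$. Now suppose that $p$ and $p'$ agree over a submodel of $M$ containing $N_p\cup N_{p'}$.

\medskip
Step 1: {\it The two chains coincide.} We use induction, and only successor stages need attention. If $f^p_\alpha=f^{p'}_\alpha$, then $p$ and $p'$ have the same candidates at stage $\alpha$. If neither has a counterexample, both chains stand still. Otherwise let $g$ be the first candidate that is a counterexample for at least one of them, say for $p$. Then $g=f^p_{\alpha+1}$, so the domain of $g$ lies in $N_p$, over which $p$ and $p'$ agree. By (c), $g$ is a counterexample for $p'$ as well, and so $g=f^{p'}_{\alpha+1}$.

\medskip
Step 2: {\it The two types coincide.} Write $(f_\alpha)$ for the common chain. By (a) and (c), $f_\lambda$ carries both $p$ and $p'$ into the same type, say $q_\alpha$. By (b), so does $f_{\alpha+1}$. Hence neither type had a counterexample at stage $\alpha$: every candidate at that stage carries both $p$ and $p'$ into $q_\alpha$. By Lemma~\ref{univ}, each $N\in\lamsub$ lies in the domain of such a candidate, so $p$ and $p'$ agree over $N$ by (c). By tameness, $p=p'$.\hspace{3mm}$\Box$

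\medskip
Notice that $M$ is arbitrary. Unlike in the splitting argument, there is no need to replace it by a sufficiently saturated extension.

\section{\large\textnormal{TRANSFER RESULTS}}

Throughout this section, $\aec$ is $\chi$-tame and $\lambda$-stable with $\lambda\geq\chi\geq\lsn$. We first turn Theorem~\ref{support} into a bound on the number of types, similar in form to \cite[Theorem 5.5]{lieb}.

\begin{prop}\label{bound}
Let $|M|\geq\lambda$, and let $\mathcal F$ be a family of submodels of $M$ such that each member of $\lamsub$ lies in a member of $\mathcal F$. Then
$$|\gaS(M)|\leq\sum_{F\in\mathcal F}|\gaS(F)|.$$
\end{prop}
\noindent{\bf Proof:} For each $p$ choose $F_p\in\mathcal F$ containing $N_p$. By Theorem~\ref{support}, the map $p\mapsto(F_p,\,p\restr F_p)$ is injective.\hspace{3mm}$\Box$

\medskip
The transfer theorem follows at once.

\begin{thm}\label{transfer}
If $\cof(\mu)>\lambda$ and $|\gaS(N)|\leq\mu$ for every model $N$ of size less than $\mu$, then $\aec$ is $\mu$-stable.
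\end{thm}
\noindent{\bf Proof:} Let $M=\{m_i:i<\mu\}\in\aec_\mu$. For each $i<\mu$ choose a model $M_i\subseteq M$ of size less than $\mu$ containing $\{m_j:j<i\}$. Since $\cof(\mu)>\lambda$, each member of $\lamsub$ lies in some $M_i$. Proposition~\ref{bound} gives $|\gaS(M)|\leq\mu\cdot\mu=\mu$.\hspace{3mm}$\Box$

\medskip
It is enough to check the hypothesis in cofinally many cardinals.

\begin{cor}\label{lieberman}
Let $\cof(\mu)>\lambda$, let $\kappa<\mu$, and let $S$ be a set of cardinals cofinal in $[\kappa,\mu)$. If $|\gaS(N)|\leq\mu$ whenever $|N|\in S$, then $\aec$ is $\mu$-stable. In particular, this holds if $\aec$ is stable in every member of $S$.
\end{cor}
\noindent{\bf Proof:} A model of size less than $\mu$ lies in a model whose size belongs to $S$, and so has at most $\mu$ types over it. Apply Theorem~\ref{transfer}.\hspace{3mm}$\Box$

\medskip
The last sentence of the corollary is \cite[Theorem 5.10]{lieb} without the assumption $\lambda^{\aleph_0}>\lambda$. The full corollary likewise contains the sharper form obtained by combining Theorems 4.4 and 5.8 of that paper. Taking $\lambda=\aleph_0$ gives \cite[Theorem 2.1]{bkv}.

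A different choice of $\mathcal F$ recovers \cite[Corollary 6.4]{grva}, and with it \cite[Proposition 5.3]{lieb}.

\begin{cor}
If $\mu$ is infinite and $\mu^\lambda=\mu$, then $\aec$ is $\mu$-stable.
\end{cor}
\noindent{\bf Proof:} Let $M\in\aec_\mu$, and let $\mathcal F$ consist of its submodels of size $\lambda$. Proposition~\ref{bound} gives $|\gaS(M)|\leq\mu^\lambda\cdot\lambda=\mu$.\hspace{3mm}$\Box$

\section{\large\textnormal{WEAKLY TAME AECS}}

A model $M$ is {\it saturated} if it meets every type over each of its submodels of size less than $|M|$. The class is {\it weakly $\chi$-tame} if the tameness condition holds for types over saturated models. Tameness entered our argument only in the last line of the proof of Theorem~\ref{support}, and only for types over $M$ itself. We therefore obtain the following counterpart of \cite[Theorem 6.3]{lieb}, in which stability takes the place of total transcendence.

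\begin{thm}
Let $\aec$ be weakly $\chi$-tame and $\lambda$-stable with $\lambda\geq\chi\geq\lsn$. If $\cof(\mu)>\lambda$ and every model in $\aec_\mu$ has a saturated extension in $\aec_\mu$, then $\aec$ is $\mu$-stable.
\end{thm}
\noindent{\bf Proof:} It suffices to count the types over a saturated $M\in\aec_\mu$. Theorem~\ref{support} and Proposition~\ref{bound} hold for this $M$. Choose the models $M_i$ as in the proof of Theorem~\ref{transfer}. Since $M$ meets every type over $M_i$, we have $|\gaS(M_i)|\leq\mu$, and hence $|\gaS(M)|\leq\mu$.\hspace{3mm}$\Box$

\medskip
For $\mu=\lambda^+$, the saturated extensions are supplied by $\lambda$-stability, through a chain of length $\lambda^+$ in which each model meets all types over its predecessors. The transfer from $\lambda$ to $\lambda^+$ for weakly tame classes, proved by splitting in \cite[Section 3]{bkv}, thus follows from the same diagonal argument.

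\end{document}
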